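\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bpsi}{\bar\psi}
\newcommand{\br}[1]{\langle #1\rangle}
\let\phi=\varphi
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{df}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\title{Logarithmic conformal covariance of heights in the two-dimensional Abelian sandpile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the stationary Abelian sandpile in a bounded simply connected planar domain, and the correlations between one site of arbitrary height and any number of sites of minimal height. We prove that they have a scaling limit once a logarithmic counterterm is subtracted, and that this limit obeys the transformation law predicted by logarithmic conformal field theory. In particular, we express the corrections to all four height probabilities through the conformal radius and its gradient. We also find these corrections for the sandpile on~$\Z^2$ whose only sink is the origin.
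\\[.3cm]\textbf{Keywords:} Abelian sandpile, spanning forest, potential kernel, Doob's $h$-transform, conformal covariance
\\[.3cm]\textbf{AMS 2020 subject classifications:} Primary 60K35. Secondary 82B20, 81T40.
\end{abstract}

\section{Introduction}

We first explain the question and our approach; precise statements are left to Section~\ref{s_res}.

\subsection{Sandpile heights and logarithms}

The Abelian sandpile~\cite{BTW,Dhar} assigns a height in $\{0,1,2,3\}$ to each site of a finite subset of~$\Z^2$. Its stationary law is uniform on the recurrent configurations, which are in bijection with spanning trees; see the survey~\cite{J18}. Much of the rigorous work concerns avalanches, whose finiteness on~$\Z^2$ was proved only recently~\cite{BR}. Our subject is the stationary heights themselves.

The four heights do not play the same role. The probability that given sites have height~$0$ is a determinant~\cite{MD91}. D\"urre~\cite{Du} used this to prove that the correlations of this height have a conformally covariant scaling limit, and Kassel and Wu~\cite{KWu} treated other local patterns. The heights $1,2,3$ correspond to non-local events for the spanning tree, and even their bulk probabilities were hard to find~\cite{Pr,PPR,KW}.

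Piroux and Ruelle~\cite{PR05}, and then Jeng, Piroux and Ruelle~\cite{JPR}, found that these three probabilities approach their bulk values at rate $m^{-2}\ln m$ at distance~$m$ from the boundary of a half-plane. They conjectured that the corresponding fields are \emph{logarithmic partners} of the field of height~$0$. This predicts how the correlations change under a conformal map~$f$: besides the usual factors $|f'|^2$, there should be a term with $\ln|f'|$ and terms with $f''/f'$; see the review~\cite{R21}. The conjecture agrees with lattice computations, in the plane and in the half-plane, of correlations involving one nonzero height~\cite{PGPR,PoR}. To our knowledge, the transformation law has not been proved for any correlation that involves a nonzero height.

We prove it in every bounded simply connected domain, for all correlations between one arbitrary height and any number of zero heights (Theorems~\ref{t_conv} and~\ref{t_cov}). Correlations of two or more nonzero heights are not covered, and that part of the conjecture remains open.

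\subsection{Pinning a site}

Our approach resembles the way Comets, Popov and Vachkovskaia~\cite{CPV} handle a marked point in a recurrent setting. The event that the walk avoids the point has vanishing probability. After normalisation its weight is given by the potential kernel, and the conditioned walk is a Doob transform. We do not need their interlacement process, but a similar structure appears in Wilson's algorithm.

Namely, we make the site~$x$ an extra root of the spanning tree. The resulting measure on forests has a logarithmically large mass. The height at~$x$, however, depends only on the rare event that some neighbours of~$x$ avoid it. This event has mass of order one, and the escaping branch is a loop-erased conditioned walk. So the divergent constant in the Green function drops out, and only differences of the potential kernel remain. We evaluate the masses by the winding identity of Kenyon and Wilson~\cite{KW}, which was applied to sandpile correlations in~\cite{PoR}. What is new is a rotation-invariant form of the resulting formula, whose asymptotics can be found in any domain.

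\medskip
\textbf{Organisation of the paper}: Section~\ref{s_res} defines the limiting correlations and states the results. Section~\ref{s_aux} contains the exact formula and the estimates that go with it. The theorems are proved in Section~\ref{s_proofs}.

\section{Definitions and results}
\label{s_res}

\subsection{The sandpile and the limiting correlations}

Let $H$ be a finite connected graph with a sink~$s$, and let $\tau(H)$ be its number of spanning trees. A configuration assigns to each $v\ne s$ a height $\eta(v)\in\{0,\dots,\deg v-1\}$; we write $d(v)=\deg v-1-\eta(v)$. Declare $s$ burnt, and let $v$ burn as soon as more than $d(v)$ of its edges lead to burnt vertices. The configuration is \emph{recurrent} if everything burns. The order of burning is irrelevant, and there are $\tau(H)$ recurrent configurations~\cite{Dhar,J18}. The uniform law on them is denoted by~$\nu_H$.

We identify $\Z^2$ with a subset of~$\C$. Let $D$ be a bounded simply connected domain. Let $V_\delta$ be the set of $v\in\Z^2$ such that the closed square of side~$\delta$ centred at~$\delta v$ lies in~$D$. The complement of $V_\delta$ is connected, and we glue it into the sink. We write $\nu_\delta$ and $\IE_\delta$ for the resulting law and expectation. Let $P_j$ be the infinite-volume probability of height~$j$ (see~\cite{AJ}), so that $P_0=2(\pi-2)/\pi^3$, and put
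\[
 h_j(x)={\mathbf 1}\{\eta(x)=j\}-P_j .
\]

Determinants will be written with anticommuting variables $\psi_p,\bpsi_p$. For a matrix~$\Gamma$, the linear functional $\br{\cdot}_\Gamma$ is defined by
\[
 \br{\psi_{p_1}\bpsi_{q_1}\cdots\psi_{p_m}\bpsi_{q_m}}_\Gamma=\det\big[\Gamma(p_i,q_j)\big]_{i,j\le m}.
\]

Let $G_D(z,w)=-\frac1{2\pi}\ln|z-w|+H_D(z,w)$ be the Dirichlet Green function, and let $r(z)=e^{2\pi H_D(z,z)}$ be the conformal radius. Fix distinct points $z_0,\dots,z_n\in D$, where $n\geq0$. The indices $(k,+)$ and $(k,-)$ stand for the derivatives $\partial$ and $\bar\partial$ at~$z_k$, and the index $\circ$ stands for evaluation at~$z_0$. For two indices $p,q$, let $C(p,q)$ be the result of applying them to the two arguments of~$G_D$, or of~$H_D$ if they sit at the same point. Set
\[
 \phi_k=\psi_{k,+}\bpsi_{k,-}+\psi_{k,-}\bpsi_{k,+},\qquad
 \chi=\psi_{0,+}\bpsi_{0,-}-\psi_{0,-}\bpsi_{0,+}.
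\]

We need one more matrix. Let $\Theta$ be $\frac1{2\pi}\arg(w-z_0)$ plus a smooth compactly supported function that vanishes near~$z_0$, chosen so that $\Theta$ is locally constant near $z_1,\dots,z_n$. Let $F_p(w)$ be the result of applying $p$ to $G_D(\cdot,w)$. For $p,q\neq\circ$ put
\begin{equation}
\label{df_I}
 I_{pq}(\eps)=\int_{D\setminus B(z_0,\eps)}\nabla\Theta\cdot(F_p\nabla F_q-F_q\nabla F_p).
\end{equation}
By Lemma~\ref{l_stream}, as $\eps\to0$ this is a linear combination of $\eps^{-2}$, $\ln\eps$ and~$1$, up to~$o(1)$. We denote the constant term by $C'(p,q)$.

\begin{df}
The limiting correlations are
\begin{align*}
 \Phi_D&=(-2\pi)^{n+1}\br{\phi_0\phi_1\cdots\phi_n}_C, &
 \Phi^\circ_D&=(-2\pi)^{n}\br{\phi_1\cdots\phi_n}_C,\\
 \Omega_D&=(-2\pi)^{n+1}\br{\psi_\circ\bpsi_\circ\phi_1\cdots\phi_n}_C, &
 \Psi_D&=2\pi^2\ii\,(-2\pi)^n\,\partial_\lambda\br{\chi\phi_1\cdots\phi_n}_{C+\lambda C'}.
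\end{align*}
\end{df}
Here and below, derivatives in~$\lambda$ are taken at $\lambda=0$. We will see that $\Psi_D$ does not depend on the choice of~$\Theta$.

\subsection{Main results}

Define
\[
 \alpha_0=0,\qquad \alpha_1=1,\qquad \alpha_2=\frac{8-\pi}{2(\pi-2)},\qquad \alpha_3=-\frac{\pi+4}{2(\pi-2)}.
\]

\begin{theo}
\label{t_conv}
There exist absolute constants $\beta_1,\beta_2,\beta_3$ with the following property. Let $x_k\in\Z^2$ satisfy $\delta x_k\to z_k$ as $\delta\to0$, for $k=0,\dots,n$. Then
\begin{itemize}
\item[(i)] $\displaystyle \delta^{-2n-2}\,\IE_\delta\prod_{k=0}^nh_0(x_k)\to P_0^{n+1}\Phi_D$;
\item[(ii)] for $j=1,2,3$,
\[
 \delta^{-2n-2}\,\IE_\delta\Big[\Big(h_j(x_0)-\big(\alpha_j\ln\tfrac1\delta+\beta_j\big)h_0(x_0)\Big)\prod_{k=1}^nh_0(x_k)\Big]
 \to\alpha_jP_0^{n+1}\Psi_D .
\]
\end{itemize}
\end{theo}

\begin{theo}
\label{t_cov}
Let $f:D\to\tilde D$ be a conformal bijection between bounded simply connected domains. Write $f'=f'(z_0)$, $\kappa=f''(z_0)/(2f')$ and $J=\prod_{k=1}^n|f'(z_k)|^2$. Then $\Phi_D=J|f'|^2\Phi_{\tilde D}$, and
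\begin{equation}
\label{eq_cov}
 \Psi_D=J\Big(|f'|^2\big(\Psi_{\tilde D}-\Phi_{\tilde D}\ln|f'|\big)
 -\tfrac12\operatorname{Re}\big(\kappa\,\overline{f'}\,\bar\partial\Omega_{\tilde D}\big)-\tfrac14|\kappa|^2\Phi^\circ_{\tilde D}\Big).
\end{equation}
The functions on the right are evaluated at the points $f(z_k)$, and $\bar\partial$ acts on the first of them.
\end{theo}

For a single site the answer is explicit.

\begin{cor}
\label{c_one}
If $\delta x\to z\in D$, then $\IE_\delta h_0(x)\sim P_0\,\delta^2/r(z)^2$ and, for $j=1,2,3$,
\[
 \frac{\nu_\delta[\eta(x)=j]-P_j}{\nu_\delta[\eta(x)=0]-P_0}
 =\alpha_j\Big(\ln\frac{r(z)}{\delta}-\frac{|\nabla r(z)|^2}{16}\Big)+\beta_j+o(1).
\]
\end{cor}

\begin{proof}
Apply Theorem~\ref{t_conv} with $n=0$, and use the values~\eqref{n0} of $\Phi_D$ and~$\Psi_D$.
\end{proof}

Our last result concerns the geometry of~\cite{CPV}. Let $\nu^0_N$ be the stationary law on $[-N,N]^2\cap\Z^2$ with free boundary and with the origin as the only sink.

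\begin{theo}
\label{t_pin}
For all large $|x|$ and all~$j$, the limit below exists, and
\[
 \lim_{N\to\infty}\nu^0_N[\eta(x)=j]=P_j-\frac{\alpha_jP_0}{4|x|^2}+o(|x|^{-2})\qquad\text{as }x\to\infty .
\]
\end{theo}

\begin{rem}
\begin{enumerate}
\item Part (i) of Theorem~\ref{t_conv} and the covariance of $\Phi_D$ are essentially due to D\"urre~\cite{Du}. We include them because the proof gives them along the way.
\item The numbers $\alpha_j$ agree with those found for the half-plane in~\cite{JPR}, and \eqref{eq_cov} has the form conjectured there.
\item Corollary~\ref{c_one} cannot be obtained from the half-plane formula by substituting the conformal radius, because of the gradient term. Theorem~\ref{t_pin} isolates this term: a point sink has infinite conformal radius, yet it affects the three nonzero heights at order~$|x|^{-2}$.
\end{enumerate}
\end{rem}

\section{Some auxiliary facts and estimates}
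\label{s_aux}

Throughout, the Green function of a graph is the inverse of its Laplacian with the sink removed. We write $G$ for the Green function of~$V_\delta$, and $a$ for the potential kernel of~$\Z^2$. Recall that $a(1)=1$, $a(1+\ii)=4/\pi$ and $a(2)=4-8/\pi$.

\subsection{Forests with a pinned site}

An \emph{$m$-forest} is a spanning forest with $m$ trees. Let $x$ be a vertex of~$H$ of degree~$4$, not adjacent to~$s$. Let $\mu$ give mass $1/\tau(H)$ to each $2$-forest with trees $T_x\ni x$ and $T_s\ni s$, and let $\mathfrak n$ be the number of neighbours of $x$ in~$T_s$.

When $H$ is a large box, the total mass of $\mu$ is $G(x,x)\to\infty$. On the other hand, by Wilson's algorithm,
\[
 \mu[v\in T_s]=G(x,x)-G(x,v)\to\tfrac14a(v-x),
\]
and on this event the branch of $v$ is the loop erasure of the walk conditioned to avoid~$x$. The next lemma shows that the height at $x$ depends only on this finite part of~$\mu$. It is a form of results in~\cite{Pr,MD91}.

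\begin{lem}
\label{l_burn}
\begin{itemize}
\item[(i)] We have $\nu_H[\eta(x)=j]=\mu[\mathfrak n\geq4-j]$.
\item[(ii)] Restricting $d$ to $H\setminus x$ is a bijection between the recurrent configurations on $H$ with $\eta(x)=0$ and the recurrent configurations on $H\setminus x$.
\end{itemize}
\end{lem}

\begin{proof}
Let $A\ni s$ be the set that burns when $x$ is not allowed to burn. Then $\eta$ is recurrent if and only if $x$ has more than $d(x)$ neighbours in~$A$ and everything burns once $x$ is declared burnt.

Fix $A$. The restriction of $d$ to $A$ must be recurrent for the subgraph induced on~$A$. On the complement, $d$ minus the number of edges to~$A$ must be recurrent for the induced subgraph with sink~$x$. So the number of choices of $d$ outside~$x$ equals the number of $2$-forests in which $T_s$ has vertex set~$A$. Since $d(x)=3-j$, this proves~(i).

If $d(x)=3$, then $x$ burns after all its neighbours and has no effect on the other vertices. This proves~(ii).
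\end{proof}

\subsection{An exact formula}

From now on $\delta$ is small. Let $K$ be the wired graph of~$V_\delta$ with $x_0,\dots,x_n$ deleted. The \emph{terminals} are $v_l=x_0+\ii^l$, $l\in\Z$. For an oriented edge $(u,v)$ not containing~$x_0$, let $\theta(u,v)$ be the increment of $\Theta(z_0+\delta(\,\cdot-x_0))$ along it. On the four edges at~$x_0$ put $\theta=0$. Then $\theta$ vanishes on the edges at every~$x_k$, and near $x_0$ it is invariant under quarter turns about~$x_0$.

Replace each off-diagonal entry $-1$ of the Laplacian by $-e^{\lambda\theta(u,v)}$, and let $G^\lambda$ and $g^\lambda$ be the resulting Green functions of $V_\delta$ and of~$K$. Changing $\lambda$ to $-\lambda$ transposes these matrices, so their determinants are even in~$\lambda$. Define
\[
 \psi[l]=e^{\lambda l/4}\psi_{v_l},\qquad \bpsi[l]=e^{-\lambda l/4}\bpsi_{v_l},
\]
and, for integers $l<m<l'<l+4$,
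\[
 Y_{l,m,l'}=\big(\psi[l]-\psi[m]\big)\big(\bpsi[l']-\bpsi[m]\big),\qquad
 X_l=\big(\psi[l]-\psi[l+1]\big)\big(\bpsi[l]-\bpsi[l+1]\big).
\]
In a $2$-forest, we call the tree that does not contain the sink \emph{free}. The following identity is that of Kenyon and Wilson~\cite{KW}.

\begin{lem}
\label{l_wind}
\begin{itemize}
\item[(i)] The number of $2$-forests of $K$ whose free tree contains $v_m$ but neither $v_l$ nor $v_{l'}$ equals $\tau(K)\,\partial_\lambda\br{(1+\lambda)Y_{l,m,l'}}_{g^\lambda}$.
\item[(ii)] Add to $K$ the edge $v_kv_{k+1}$, and count only the forests that contain it. Then (i) holds with $Y_{l,m,l'}$ replaced by $X_kY_{l,m,l'}$.
\end{itemize}
\end{lem}

\begin{proof}
Write $g^\lambda(u,v)$ as a sum over walks, and group the walks by their loop erasure~$\gamma$. Reversing the erased loops preserves their weight and changes the sign of their $\theta$-sum. So, by Wilson's algorithm, up to $O(\lambda^2)$,
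\[
 \tau(K)\,g^\lambda(u,v)=\sum e^{\lambda\theta(\gamma)}.
\]
The sum is over the $2$-forests whose free tree contains $u$ and~$v$, and $\gamma$ is the tree path from $u$ to~$v$.

Consider the contribution of one forest to $\tau(K)\br{Y_{l,m,l'}}_{g^\lambda}$. If the free tree contains just one of the three terminals, the contribution is $1$ when that terminal is~$v_m$, and $0$ otherwise. If it contains all three, the contribution is $O(\lambda^2)$, because the $\theta$-sums along tree paths are additive.

Suppose it contains exactly two. The path between them, closed up through~$x_0$, is a Jordan curve. The third terminal is joined to the sink, so it lies outside this curve. Hence the $\theta$-sum along the path is the signed angle, divided by $2\pi$, of the sector at~$x_0$ that does not contain the third terminal. For the pairs $\{v_l,v_m\}$ and $\{v_m,v_{l'}\}$, this angle cancels the exponential prefactors and the contribution is~$0$. For $\{v_l,v_{l'}\}$ the contribution is $e^{-\lambda}$. Since $\partial_\lambda[(1+\lambda)e^{-\lambda}]=0$, we obtain~(i).

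For (ii), draw the new edge as a straight segment, and give it conductance~$t$ and $\theta$-value~$1/4$. The above argument applies to the new planar graph. The edge is a rank-one perturbation of the Laplacian, and extracting the coefficient of~$t$ amounts to inserting~$X_k$.
\end{proof}

For a function $c$ with finite support we write $\psi(c)=\sum_vc(v)\psi_v$, and we regard Green functions as bilinear forms. On the four neighbours of~$x_k$ we use the basis
\[
 e_{k,0}=\tfrac12,\qquad e_{k,\pm}(x_k+\ii^l)=\tfrac12\ii^{\mp l},\qquad e_{k,2}(x_k+\ii^l)=\tfrac12(-1)^l .
\]
We call these functions \emph{legs}, and assign them the \emph{orders} $|p|=0,1,1,2$ respectively. Applied to a smooth function of~$\delta v$, the legs $e_{k,\pm}$ give $2\delta\partial$ and $2\delta\bar\partial$ to leading order, and $e_{k,2}$ is a second difference. On the lattice, $\phi_k$ and $\chi$ are defined with $\psi_{k,\pm}=\psi(e_{k,\pm})$. Put
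\[
 N_k=\tfrac14\exp\big(-\phi_k-\psi(e_{k,2})\bpsi(e_{k,2})\big).
\]
Finally, with sums over $l=0,1,2,3$, define
\begin{align*}
 Z_l&=Y_{l+1,l+2,l+3}+Y_{l+2,l+3,l+5}+Y_{l+3,l+5,l+6},\\
 L&=\sum_l\big(\psi[l]-\psi[l-1]\big)\big(\bpsi[l+1]-\bpsi[l+2]\big)-\tfrac12(X_0X_2+X_1X_3),\\
 Q_0&=\lambda,\qquad Q_1=\lambda+(1+\lambda)\sum_lY_{l-1,l,l+1},\qquad
 Q_2=Q_1+\lambda L+\frac{1+\lambda}2\sum_lX_lZ_l .
\end{align*}

\begin{prop}
\label{p_exact}
For $j=0,1,2$,
\begin{equation}
\label{eq_exact}
 \nu_\delta\big[\eta(x_0)=j,\ \eta(x_1)=\dots=\eta(x_n)=0\big]=\partial_\lambda\br{Q_jN_0N_1\cdots N_n}_{G^\lambda}.
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{l_burn}, the left-hand side equals $(M_4+\dots+M_{4-j})/\tau(V_\delta)$. Here $M_i$ is the number of $2$-forests of $K\cup\{x_0\}$, rooted at $x_0$ and at the sink, with $\mathfrak n=i$. We classify these forests by what remains after deleting~$x_0$.

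Clearly $M_4=\tau(K)$. The free tree of a $2$-forest of~$K$ cannot contain just two opposite terminals, because one of the other two would be enclosed. So Lemma~\ref{l_wind}~(i) gives
\[
 M_3=\tau(K)\sum_l\partial_\lambda\br{(1+\lambda)Y_{l-1,l,l+1}}_{g^\lambda}.
\]

Next, $M_2=2M'+M''$. Here $M'$ counts the $2$-forests of~$K$ whose free tree contains exactly two, necessarily consecutive, terminals. The number $M''$ counts the $3$-forests with two terminals in the tree of the sink and one in each other tree. By the matrix-tree theorem, the first sum in~$L$ has $g^0$-expectation $2M'/\tau(K)$.

To find $M''$, consider the $3$-forests in which every tree contains a terminal, so that exactly two terminals share a tree. The table gives the number of times such a forest is counted by
\[
 S_1=\tau(K)\sum_l\partial_\lambda\br{(1+\lambda)X_lZ_l}_{g^\lambda}\quad\text{and}\quad
 S_2=\tau(K)\br{X_0X_2+X_1X_3}_{g^0}.
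\]
\begin{center}
\begin{tabular}{llcc}
the two terminals are & their tree contains the sink & $S_1$ & $S_2$\\ \hline
consecutive & yes & 3 & 1\\
consecutive & no & 1 & 1\\
opposite & yes & 4 & 2\\
opposite & no & 2 & 2
\end{tabular}
\end{center}
Indeed, by Lemma~\ref{l_wind}~(ii), $S_1$ counts the edges $v_lv_{l+1}$ whose addition gives a $2$-forest with a free tree that meets exactly one of $\{v_l,v_{l+1}\}$, $\{v_{l+2}\}$, $\{v_{l+3}\}$. By the matrix-tree theorem, $S_2$ counts the pairs of opposite such edges whose addition gives a spanning tree. No other $3$-forest contributes to either sum. Hence $M''=(S_1-S_2)/2$, and the left-hand side of~\eqref{eq_exact} equals
\[
 \frac{\tau(K)}{\tau(V_\delta)}\,\partial_\lambda\br{Q_j}_{g^\lambda}.
\]

It remains to pass from $K$ to~$V_\delta$. Let $\Pi$ be the orthogonal projection onto the span of all legs of positive order. Taking the Schur complement over $x_0,\dots,x_n$ in the twisted Laplacian of~$V_\delta$ gives the twisted Laplacian of~$K$ plus~$\Pi$. Therefore, for any polynomial $F$ in the variables of~$K$,
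\begin{equation}
\label{schur}
 \br{FN_0\cdots N_n}_{G^\lambda}=4^{-n-1}\det(I-G^\lambda\Pi)\,\br{F}_{g^\lambda},
\end{equation}
and $g^\lambda$ is the restriction of $(I-G^\lambda\Pi)^{-1}G^\lambda$. The prefactor in~\eqref{schur} is even in~$\lambda$ and equals $\tau(K)/\tau(V_\delta)$ at $\lambda=0$.
\end{proof}

\subsection{The stream function}

We now study the integrals~\eqref{df_I}. Put $\sigma_{(0,\pm)}=\pm1$, and $\sigma_p=0$ for all other indices. We call a \emph{gauge term} a matrix of the form $(c_{k(q)}-c_{k(p)})C(p,q)$, where $k(p)$ is the point at which $p$ sits. Adding a gauge term to~$C'$ does not change~$\Psi_D$, since each point supplies exactly one row and one column to every determinant involved.

The form $F_p\,{*d}F_q-F_q\,{*d}F_p$ is closed away from the marked points, and it vanishes along~$\partial D$. If $k(p)\ne k(q)$, its periods around these two points are $\pm C(p,q)$; all other periods vanish. Cut $D$ along arcs joining $z_0,\dots,z_n$ to a common point, and let $S_{pq}$ be the primitive of this form that vanishes on~$\partial D$. Write $\zeta=w-z_0$.

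\begin{lem}
\label{l_stream}
Up to a gauge term, $I_{pq}(\eps)$ is the mean of $S_{pq}$ over the circle $|\zeta|=\eps$. Moreover, the following identities for $C'$ hold up to a gauge term.
\begin{itemize}
\item[(i)] If $k(p),k(q)\neq0$, then $C'(p,q)=S_{pq}(z_0)$.
\item[(ii)] If $p=(0,+)$ and $k(q)\ne0$, then, as $\zeta\to0$,
\begin{equation}
\label{S_exp}
 S_{pq}=\frac{\ii}{4\pi}\Big(\frac{F_q(z_0)}{\zeta}+\bar\partial F_q(z_0)\frac{\bar\zeta}{\zeta}-2C(p,q)\log\zeta\Big)+C'(p,q)+o(1).
\end{equation}
The case $p=(0,-)$ follows by conjugation.
\item[(iii)] If $p=(0,+)$ and $q=(0,-)$, then, with $r=r(z_0)$,
\[
 I_{pq}(\eps)=\frac{\ii}{16\pi^2\eps^2}+\frac{\ii}{4\pi^2r^2}\Big(\ln\frac\eps r+\frac{|\nabla r|^2}{16}\Big)+o(1).
\]
\end{itemize}
In every case, the coefficient of $\ln\frac1\eps$ in $I_{pq}(\eps)$ is $\frac{\ii}{2\pi}(\sigma_p-\sigma_q)C(p,q)$.
\end{lem}

\begin{proof}
The integrand of~\eqref{df_I} is $d\Theta\wedge dS_{pq}=-d(S_{pq}\,d\Theta)$, so we apply Stokes' formula. There is no contribution from~$\partial D$: after mapping $D$ to a disc, $S_{pq}$ is smooth up to the boundary and vanishes there, while $d\Theta$ is square integrable. There is none from small circles around $z_1,\dots,z_n$, where $d\Theta=0$. Each cut contributes a period times the increment of $\Theta$ along it, and these contributions form a gauge term. This proves the first claim and~(i).

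For (ii), note that $F_p=\frac1{4\pi\zeta}$ plus a harmonic function near~$z_0$, and that ${*d}F=-\ii(\partial F\,d\zeta-\bar\partial F\,d\bar\zeta)$. Expanding $F_q$ to first order and integrating gives~\eqref{S_exp} with some constant term. The first two terms have zero mean on circles, and the mean of $\arg\zeta$ gives a gauge term.

For (iii), take first the unit disc with $z_0=0$. Then $F_p=\frac1{4\pi}(w^{-1}-\bar w)$ and $F_q=\overline{F_p}$, and a radial integration gives
\[
 S_{pq}(w)=\frac{\ii}{8\pi^2}\Big(\frac1{2|w|^2}+2\ln|w|-\frac{|w|^2}2\Big).
\]
In general, let $f$ map $D$ onto the disc with $f(z_0)=0$. Then $S_{pq}$ is $r^{-2}$ times the above function evaluated at~$f(w)$. Write $\kappa=f''(z_0)/(2f'(z_0))$. On the circle $|\zeta|=\eps$, the mean of $\ln|f|$ is $\ln(\eps/r)$, and the mean of $|f|^{-2}$ is $r^2(\eps^{-2}+|\kappa|^2)+o(1)$. The formula $r=(1-|f|^2)/|f'|$ gives $|\kappa|=|\nabla r|/(2r)$, and (iii) follows. Finally, $C(p,q)=-1/(4\pi r^2)$ in this case, which proves the last claim.
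\end{proof}

In particular, for $n=0$,
\begin{equation}
\label{n0}
 \Omega_D=-\ln r,\qquad \Phi_D=\frac1{r^2},\qquad \Psi_D=\frac{\ln r}{r^2}-\frac14|\partial\ln r|^2 .
\end{equation}

\subsection{Estimates for the twisted Green function}

We use two standard facts. First, $a(v)$ has an asymptotic expansion $\frac2\pi\ln|v|+\text{const}+\cdots$, whose further terms are smooth and homogeneous of negative degree~\cite{KS}. Second, the function $G(u,v)+\frac14a(u-v)$ is discrete harmonic in each variable. After subtracting a constant that depends on~$\delta$, it converges to $H_D(\delta u,\delta v)$ locally uniformly, together with its rescaled differences of all orders~\cite{CS,LL}.

For functions $F,\tilde F$ on $\Z^2$ define
\[
 W_\theta(F,\tilde F)=\sum_{\{u,v\}:\,u\sim v}\theta(u,v)\big(F(u)\tilde F(v)-F(v)\tilde F(u)\big).
\]
Differentiating the inverse matrix gives $\partial_\lambda G^\lambda(p,q)=W_\theta\big(G(p,\cdot),G(q,\cdot)\big)$.

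Let $\theta_\infty$ be defined like~$\theta$, but from $\frac1{2\pi}\arg(\,\cdot-x_0)$. For a leg~$p$ put $A_p(v)=-\frac14\sum_up(u)a(u-v)$. We introduce two block-diagonal matrices.
\begin{itemize}
\item For legs $p,q$ at the same site, $\Gamma(p,q)=\sum_vq(v)A_p(v)$.
\item For legs $p,q$ of positive order at~$x_0$, $\Gamma'(p,q)=W_{\theta_\infty}(A_p,A_q)$. This sum converges absolutely.
\end{itemize}
All other entries are zero. Both matrices are invariant under quarter turns, and they do not depend on $D$ or~$\delta$. Set
\[
 E=G-\Gamma,\qquad E'=\partial_\lambda G^\lambda-\Gamma'.
\]
The matrix $E$ is symmetric and $E'$ is antisymmetric.

\begin{lem}
\label{l_est}
\begin{itemize}
\item[(i)] If $|p|+|q|>0$, then $E(p,q)=O(\delta^{|p|+|q|})$. If $|p|=|q|=1$, then $E(p,q)=4\delta^2(C(p,q)+o(1))$.
\item[(ii)] If $|p|,|q|>0$, then $E'(p,q)=O(\delta^{|p|+|q|}\ln\frac1\delta)$.
\item[(iii)] There is an absolute constant $c_*\in\mathbb R$ such that, if $|p|=|q|=1$,
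\[
 E'(p,q)=\frac{\ii}{2\pi}\Big(\ln\frac1\delta+c_*\Big)(\sigma_p-\sigma_q)E(p,q)+4\delta^2\big(C'(p,q)+o(1)\big).
\]
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from the two facts above. For the other parts, fix a small~$\eps$ and put $R=\eps/\delta$. We split each sum into its \emph{inner} part, over the edges whose midpoint is within distance $R$ of~$x_0$, and its \emph{outer} part.

\emph{Outer part.} Here $|\theta|=O(\delta)$, and $\theta=0$ near $x_1,\dots,x_n$. Away from the marked points, $G(p,\cdot)$ is $O(\delta^{|p|})$ by the maximum principle, and its Dirichlet energy is $O(\delta^{2|p|})$ by Green's identity. By the Cauchy--Schwarz inequality, the outer part is $O(\delta^{|p|+|q|})$. For the same reason, a boundary layer of $D$ with area~$b$ contributes $O(\sqrt b\,\delta^{|p|+|q|})$. So, for $|p|=|q|=1$, convergence of Riemann sums shows that the outer part is $4\delta^2(I_{pq}(\eps)+o(1))$.

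The outer part of $\Gamma'(p,q)$ is $O(R^{-|p|-|q|})$. For $(p,q)=(e_{0,+},e_{0,-})$ it equals $4\delta^2(\ii/(16\pi^2\eps^2)+o(1))$, which cancels the $\eps^{-2}$ term of $I_{pq}(\eps)$.

\emph{Inner part.} Here $\theta=\theta_\infty$. Write $\xi=v-x_0$, and let $W_R$ denote the inner part of~$W_\theta$. Decompose $G(p,\cdot)=A_p+U_p$ if $p$ sits at~$x_0$, and $G(p,\cdot)=U_p$ otherwise. The function $U_p$ is harmonic and $O(\delta^{|p|})$ within distance $c/\delta$ of~$x_0$. Hence
\[
 U_p(v)=U_p(x_0)+\tfrac12E(e_{0,+},p)\,\xi+\tfrac12E(e_{0,-},p)\,\bar\xi+\rho_p(v),
\]
where $\rho_p=O(\delta^{|p|+2}|\xi|^2)$ and $\nabla\rho_p=O(\delta^{|p|+2}(1+|\xi|))$.

The term $W_R(A_p,A_q)$ is cancelled by the inner part of~$\Gamma'$. Since $\theta=O(1/|\xi|)$, we have $W_R(U_p,U_q)=O(\eps\delta^{|p|+|q|})$. It remains to consider $W_R(A_p,U_q)$ for $p$ at~$x_0$, and the same term with $p$ and $q$ exchanged. Since $A_p=O(|\xi|^{-|p|})$ and $\nabla A_p=O(|\xi|^{-|p|-1})$,
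\[
 W_R(A_p,\rho_q)=
 \begin{cases}O(\eps\delta^{1+|q|}),&|p|=1,\\ O(\delta^{2+|q|}\ln\frac1\delta),&|p|=2.\end{cases}
\]

By invariance under quarter turns, all pairings of $A_p$ with $1$, $\xi$ and $\bar\xi$ vanish, except $W_R(A_{e_{0,+}},\xi)$ and its conjugate. Now $A_{e_{0,+}}\sim1/(2\pi\xi)$. So the summand of this pairing is a homogeneous function of degree~$-2$, up to $O(|\xi|^{-3})$. In polar coordinates $(t,\vartheta)$, the corresponding integrand is
\[
 \frac1{2\pi t^2}\Big(\frac{\partial_\vartheta\xi}{2\pi\xi}-\xi\,\partial_\vartheta\frac1{2\pi\xi}\Big)=\frac{\ii}{2\pi^2t^2}.
\]
Therefore $W_R(A_{e_{0,+}},\xi)=\frac\ii\pi(\ln R+c_*)+o(1)$. Reflection in the horizontal axis shows that $c_*$ is real.

These bounds prove (ii). For $|p|=|q|=1$ they show that the inner part of $E'(p,q)$ is
\[
 \frac{\ii}{2\pi}\Big(\ln\frac1\delta-\ln\frac1\eps+c_*\Big)(\sigma_p-\sigma_q)E(p,q)+O(\eps\delta^2)+o(\delta^2).
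\]
Add the outer part, let $\delta\to0$ and then $\eps\to0$. By the last claim of Lemma~\ref{l_stream}, we obtain~(iii).
\end{proof}

\section{Proofs of the main results}
\label{s_proofs}

\subsection{Proof of Theorem~\ref{t_conv}}

Since $h_3=-h_0-h_1-h_2$ and $\alpha_3=-\alpha_1-\alpha_2$, it is enough to consider $j\leq2$. We discard terms of order~$\lambda^2$ throughout.

\emph{Expansion around the bulk.} We have $G^\lambda=(\Gamma+\lambda\Gamma')+(E+\lambda E')$. By multilinearity of determinants, we may first carry out all partial contractions with $\Gamma+\lambda\Gamma'$ and then apply $\br{\cdot}_{E+\lambda E'}$. The first matrix is block diagonal, so it acts on each site separately. It turns $N_k$, $k\geq1$, into a polynomial~$\hat N_k$, and $Q_jN_0$ into a polynomial~$\hat O_j$. The coefficients of these polynomials are absolute constants. Thus the right-hand side of~\eqref{eq_exact} is
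\begin{equation}
\label{normal}
 \partial_\lambda\br{\hat O_j\hat N_1\cdots\hat N_n}_{E+\lambda E'}.
\end{equation}

The known values of $a$ give
\[
 k_1:=\Gamma(e_{k,+},e_{k,-})=1-\frac2\pi,\qquad k_2:=\Gamma(e_{k,2},e_{k,2})=\frac4\pi-1,
\]
and $\frac14(1-k_1)^2(1-k_2)=P_0$. Call the sum of the orders of the legs of a monomial its \emph{order}. Then
\begin{equation}
\label{Nhat}
 \hat N_k=P_0-\frac\pi2P_0\,\phi_k+(\text{monomials of order at least }4).
\end{equation}

The polynomial $Q_jN_0$ has three properties, all inherited by~$\hat O_j$:
\begin{itemize}
\item it is invariant under quarter turns;
\item at $\lambda=0$ it contains only legs of positive order;
\item each monomial in the coefficient of~$\lambda$ contains at most one leg of order~$0$.
\end{itemize}
So its only quadratic monomials are those of $\phi_0$ and~$\chi$, and $\psi(e_{0,2})\bpsi(e_{0,2})$. Every monomial of higher degree has order at least~$3$. Hence
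\begin{equation}
\label{Ohat}
 \hat O_j=(b_j+\lambda P_j)+(b_j'+\lambda A_j)\phi_0+(B_j+\lambda b_j'')\chi+(\text{order at least }3)
\end{equation}
for some constants. Here we identified $P_j$ by taking $n=0$ and $\delta\to0$. The last two properties also show that only the entries covered by Lemma~\ref{l_est} occur in~\eqref{normal}.

Let $T=\prod_{k\geq1}(\hat N_k-P_0)$. Exchanging $\psi$ and $\bpsi$ corresponds to transposing the matrix. This operation fixes $T$ and~$\phi_0$, and it changes the sign of~$\chi$. Therefore $\br{T}_{E+\lambda E'}$ and $\br{\phi_0T}_{E+\lambda E'}$ are even in~$\lambda$, and $\br{\chi T}_{E+\lambda E'}$ is odd. So $b_j,b_j',b_j''$ do not contribute.

By Lemma~\ref{l_est}, a monomial of total order~$m$ contributes $O(\delta^m\ln\frac1\delta)$. We apply \eqref{normal} to all subsets of $\{x_1,\dots,x_n\}$ and use \eqref{Nhat} and~\eqref{Ohat}. With $\phi=\phi_1\cdots\phi_n$, this gives
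\begin{equation}
\label{main}
 \IE_\delta\Big[h_j(x_0)\prod_{k\geq1}h_0(x_k)\Big]
 =\Big(-\frac{\pi P_0}2\Big)^n\Big(A_j\br{\phi_0\phi}_E+B_j\,\partial_\lambda\br{\chi\phi}_{E+\lambda E'}\Big)+O\big(\delta^{2n+3}\ln\tfrac1\delta\big).
\end{equation}
Since $A_0=-\pi P_0/2$ and $B_0=0$, part~(i) follows from Lemma~\ref{l_est}~(i).

\emph{The constants $B_j$.} Take $n=0$ and $E=0$. Let $E'(e_{0,+},e_{0,-})=-E'(e_{0,-},e_{0,+})=u$ be the only nonzero entries of~$E'$. Then \eqref{normal} equals $P_j+2B_ju$. We compute the same quantity using~\eqref{schur}.

For a function $c$ of mean zero on the terminals, put $w(c)=\sum_lc(v_l)\ii^l$ and $m(c)=\frac12\sum_l(-1)^lc(v_l)$. With $g_i=k_i/(1-k_i)$, we have
\[
 g^0(c,c')=\frac{g_1}2\operatorname{Re}\big(w(c)\overline{w(c')}\big)+g_2\,m(c)m(c').
\]
The part of $\partial_\lambda g^\lambda(c,c')$ that depends on $u$ is
\[
 \dot g(c,c')=\frac{\ii\tilde u}2\operatorname{Im}\big(w(c)\overline{w(c')}\big),\qquad \tilde u=\frac u{(1-k_1)^2}=\frac{\pi^2u}4 .
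\]

Let $c=\delta_{v_0}-\delta_{v_1}$, $c_-=\delta_{v_1}-\delta_{v_2}$ and $c_+=\delta_{v_3}-\delta_{v_2}$. Each of the four terms $Y_{l-1,l,l+1}$ contributes $\dot g(c_-,c_+)=\ii\tilde u$. The term $X_0Y_{1,2,3}$ contributes
\begin{multline*}
 g^0(c,c)\,\dot g(c_-,c_+)+g^0(c,c_-)\,\dot g(c_+,c)+g^0(c,c_+)\,\dot g(c,c_-)\\
 =\ii\tilde u\big((g_1+g_2)+0-(g_1-g_2)\big)=2\ii\tilde ug_2 .
\end{multline*}
The left-hand side depends on $c_\pm$ only through $c_-\wedge c_+$. By this and by rotation invariance, all twelve terms of $\sum_lX_lZ_l$ contribute equally. Therefore
\[
 B_1=\frac{\ii\pi^2P_0}2,\qquad B_2=(1+3g_2)B_1=\frac{8-\pi}{2(\pi-2)}B_1,
\]
that is, $B_j=\alpha_jB_1$.

\emph{Conclusion.} Insert Lemma~\ref{l_est}~(iii) into~\eqref{main}. The term proportional to $(\sigma_p-\sigma_q)E(p,q)$ only rescales the row and the column that belong to~$x_0$. It does so with opposite signs for the two monomials of~$\chi$. Hence
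\[
 \partial_\lambda\br{\chi\phi}_{E+\lambda E'}
 =\frac\ii\pi\Big(\ln\frac1\delta+c_*\Big)\br{\phi_0\phi}_E+(4\delta^2)^{n+1}\big(\partial_\lambda\br{\chi\phi}_{C+\lambda C'}+o(1)\big).
\]
Observe that $\ii B_j/\pi=\alpha_jA_0$, and put $\beta_j=\alpha_jc_*+A_j/A_0$. Subtract from~\eqref{main} its version for $j=0$, multiplied by $\alpha_j\ln\frac1\delta+\beta_j$. The terms with $\br{\phi_0\phi}_E$ cancel exactly, and what remains is $\delta^{2n+2}(\alpha_jP_0^{n+1}\Psi_D+o(1))$. This proves~(ii). \qed

\subsection{Proof of Theorem~\ref{t_cov}}

Let $f_p$ be $f'(z_k)$ for $p=(k,+)$, and its conjugate for $p=(k,-)$. Tildes refer to~$\tilde D$. The Green function is conformally invariant, so
\[
 F_p=f_p\,\tilde F_p\circ f,\qquad S_{pq}=f_pf_q\,\tilde S_{pq}\circ f .
\]
Also, $H_D(z,w)-H_{\tilde D}(f(z),f(w))=-\frac1{2\pi}\ln\big|\frac{f(z)-f(w)}{z-w}\big|$, which is annihilated by $\partial_z\bar\partial_w$. Thus $C(p,q)=f_pf_q\tilde C(p,q)$ for all entries that occur in~$\Phi_D$. It follows that
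\begin{equation}
\label{easy}
 \Phi_D=J|f'|^2\Phi_{\tilde D},\qquad \Phi_D^\circ=J\Phi_{\tilde D}^\circ,\qquad
 \Omega_D=J\big(\Omega_{\tilde D}+\Phi^\circ_{\tilde D}\ln|f'|\big).
\end{equation}

We claim that
\begin{equation}
\label{claim}
 \Psi_D=J|f'|^2\Psi_{\tilde D}-\Phi_D\ln|f'|-\tfrac14\big(\kappa\,\bar\partial\Omega_D+\bar\kappa\,\partial\Omega_D\big)+\tfrac14|\kappa|^2\Phi_D^\circ .
\end{equation}
By~\eqref{easy}, $\bar\partial\Omega_D=J(\overline{f'}\,\bar\partial\Omega_{\tilde D}+\bar\kappa\,\Phi^\circ_{\tilde D})$. So \eqref{claim} is equivalent to~\eqref{eq_cov}.

Expand the determinants as sums over permutations, and consider first the permutations that fix the point~$z_0$. Their contribution to each of $\Psi_D,\Phi_D,\Omega_D$ is $\Phi_D^\circ$ times the corresponding function in~\eqref{n0}. For these functions, \eqref{claim} follows from $r_D=r_{\tilde D}\circ f/|f'|$, which gives $\partial\ln r_D+\kappa=f'\,\partial\ln r_{\tilde D}$.

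The other permutations involve only the entries in parts (i) and (ii) of Lemma~\ref{l_stream}. Those in~(i) satisfy $C'=f_pf_q\tilde C'$ up to a gauge term. For those in~(ii), substitute $\tilde\zeta=f'\zeta\,(1+\kappa\zeta+O(\zeta^2))$ in~\eqref{S_exp} and compare the constant terms. The imaginary part of $\log f'$ gives a gauge term. Up to gauge terms, we obtain
\begin{align*}
 C'(p,q)&=f_pf_q\tilde C'(p,q)-\frac{\ii}{2\pi}\ln|f'|\,C(p,q)-\frac{\ii\kappa}{4\pi}C(\circ,q), && p=(0,+),\\
 C'(p,q)&=f_pf_q\tilde C'(p,q)+\frac{\ii}{2\pi}\ln|f'|\,C(p,q)+\frac{\ii\bar\kappa}{4\pi}C(\circ,q), && p=(0,-).
\end{align*}
The entries with $q$ at~$z_0$ follow by antisymmetry.

The first terms on the right produce $J|f'|^2\Psi_{\tilde D}$. The effect of the remaining terms on $\partial_\lambda\br{\chi\phi_1\cdots\phi_n}$ is to replace $\chi$ by
\[
 -\frac\ii\pi\ln|f'|\;\phi_0-\frac{\ii\kappa}{4\pi}\big(\psi_\circ\bpsi_{0,-}+\psi_{0,-}\bpsi_\circ\big)
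 -\frac{\ii\bar\kappa}{4\pi}\big(\psi_\circ\bpsi_{0,+}+\psi_{0,+}\bpsi_\circ\big),
\]
with the bracket $\br{\cdot}_C$. The two expressions in parentheses are the $\bar\partial$ and $\partial$ derivatives of $\psi_\circ\bpsi_\circ$ with respect to~$z_0$. Multiplying by $2\pi^2\ii(-2\pi)^n$, we get the second and third terms of~\eqref{claim}, restricted to these permutations. The last term of~\eqref{claim} comes entirely from the permutations that fix~$z_0$. \qed

\subsection{Proof of Theorem~\ref{t_pin}}

Take $n=0$ and $x_0=x$. Let $\theta=\theta_\infty-\theta_0$, where $\theta_0$ is the increment of $\Theta_0(\cdot/x)$. Here $\Theta_0(w)$ is a fixed smooth multivalued function, equal to $\frac1{2\pi}\arg w$ near $0$ and near~$\infty$, and constant near~$1$.

The Jordan curve arguments of Section~\ref{s_aux} used only that the tree of the sink is joined to the second singularity of the angle function. That singularity is now the origin, and the arguments apply after the inversion $w\mapsto1/w$. So \eqref{eq_exact} and~\eqref{normal} hold for~$\nu^0_N$.

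As $N\to\infty$, the Green function converges to
\[
 G(u,v)=\tfrac14\big(a(u)+a(v)-a(u-v)\big).
\]
Up to the factor $4a(v)/a(u)$, this is the Green function of the conditioned walk of~\cite{CPV}. The sums~$W_\theta$ also converge. Indeed, $\theta$ is square summable, and for $|p|>0$ the functions $G(p,\cdot)$ are bounded and have bounded energy, uniformly in~$N$.

In the limit, $G(p,\cdot)=A_p-A_p(0)$ for $|p|>0$. Hence $E(p,q)=0$ whenever $|p|,|q|>0$. By the three properties of~$\hat O_j$, every monomial of degree at least four then contributes zero to~\eqref{normal}. We get the exact identity
\begin{equation}
\label{pin}
 \lim_{N\to\infty}\nu_N^0[\eta(x)=j]=P_j+\ii\pi^2P_0\,\alpha_j\,E'(e_{0,+},e_{0,-}).
\end{equation}

Write $A_\pm$ for $A_{e_{0,\pm}}$. By rotation invariance, $W_{\theta_\infty}(A_\pm,1)=0$. Therefore
\[
 E'(e_{0,+},e_{0,-})=-W_{\theta_0}\big(A_+-A_+(0),\,A_--A_-(0)\big).
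\]
The form $\theta_0$ vanishes near~$x$, so the right-hand side is a Riemann sum. By Stokes' formula it equals $-4|x|^{-2}(S(0)+o(1))$. Here $S$ is the stream function, vanishing at infinity, of the pair $F=\frac1{4\pi}(\zeta^{-1}+1)$ and~$\bar F$, where $\zeta=w-1$. Integrating as in Lemma~\ref{l_stream}, we find
\[
 S=\frac{\ii}{16\pi^2}\Big(\frac1{|\zeta|^2}+\frac1\zeta+\frac1{\bar\zeta}\Big),\qquad S(0)=-\frac{\ii}{16\pi^2}.
\]
Thus $E'(e_{0,+},e_{0,-})=\ii(1+o(1))/(4\pi^2|x|^2)$, and \eqref{pin} gives the result. \qed

\end{document}
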